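\documentclass[a4paper,10pt,aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\newcommand{\mean}[1]{\langle #1 \rangle}
\renewcommand{\vec}[1]{\mathbf #1}
\newcommand{\sig}{\sigma}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bxi}{\bm{\xi}}

\begin{document}

\title{The Crystal Nucleation Barrier in Sheared Liquids from Interface Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical nucleation theory has been extended to sheared melts by adding an elastic work to the quiescent barrier. This extension is a postulate, and it requires the stress and the modulus of the nucleus to be measured under flow. Here we derive the barrier, to second order in the stress and for arbitrary vorticity, as the minimal action of a fluctuating sharp interface coupled to the flow. We obtain the stress inside the nucleus in closed form. It is $5/2$ times the liquid stress if momentum is conserved, and it grows with the radius in Brownian dynamics, as seen in simulations of hard spheres. Rotation of the cubic lattice lowers the apparent shear modulus by 30 to 39\%, compared with the reported 30 to 40\%. The barrier contains a local term, which is fixed by bulk properties and planar coexistence, and a strictly positive term from flow-induced melting and freezing, which is absent from existing theories. Close to coexistence the new term exceeds the elastic work in extensional flow, whereas in simple shear it is suppressed by rotation.
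\end{abstract}

\maketitle

\section{Introduction}

Classical nucleation theory (CNT) expresses the rate $k=\kappa e^{-W}$ at which a new phase appears through the work $W$ to form a critical droplet (we measure energies in units of $k_BT$). In a liquid at rest, $W$ is a free energy difference. A flowing liquid has no such potential, and its barrier has to be obtained from the dynamics.

Simulations of sheared colloids show that the barrier grows quadratically with the strain rate~\cite{blaak}, and several extensions of CNT have been proposed~\cite{reguera,mokshin,mura,richard,goswami}; see Ref.~\cite{review} for a review. Mura and Zaccone~\cite{mura} added the elastic energy of the nucleus to the quiescent work, assuming that the solid carries the stress $\sig_l$ of the liquid. Richard and Speck~\cite{richard} tested this idea in Brownian dynamics simulations of hard spheres and found that it underestimates the effect by about two orders of magnitude. They obtained much better agreement after measuring the stress inside the droplets, which is 3 to 7 times $\sig_l$ and grows with size, and the shear modulus, which is 30 to 40\% below that of a bulk crystal of the same density. Neither quantity is predicted by their theory. That the rate is governed by a reversible work remains an assumption.

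Two other lines of work bear on the problem. Butler and Harrowell~\cite{butler} showed that the coexistence of a crystal with its sheared melt is not described by a nonequilibrium chemical potential. Ramsay and Harrowell~\cite{ramsay} studied the erosion of the interface and noted that a spherical cluster concentrates the stress. Independently, nucleation theories have been derived from stochastic dynamics, both for ellipsoidal clusters in liquids at rest~\cite{lutsko} and for active scalar fields~\cite{cates,ziethen}. These derivations do not involve an elastic nucleus in an imposed flow.

In this paper, we calculate the barrier from the stochastic motion of the interface, allowing for all shape modes. Our central result, Eq.~\eqref{eq:main}, contains no quantity that has to be measured on a sheared nucleus. Section~\ref{sec:theory} defines the model and Sec.~\ref{sec:meth} the variational problem. In Sec.~\ref{sec:results}, we obtain the stress, the modulus, and finally the barrier and the critical size. We have performed no simulations, and all comparisons use published values.

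\section{Theory}
\label{sec:theory}

\subsection{Classical nucleation theory under shear}

At rest, a droplet with volume $V_s$ and area $A$ has free energy $F=-\Delta PV_s+\Gamma A$. Here $\Gamma$ is the interfacial tension, and the driving force $\Delta P=\rho_s(\mu_l-\mu_s)$ is evaluated at the ambient pressure $P_l$. The critical radius and the barrier are
\begin{equation}
  R_\ast=\frac{2\Gamma}{\Delta P},\qquad W_0=\frac{2\pi}{3}R_\ast^3\Delta P .
\end{equation}
Under flow, we write the barrier and the critical particle number as $W\approx W_0(1+a_W\sig_l^2)$ and $N_c\approx N_0(1+a_N\sig_l^2)$. Adding the elastic work $\sig_s^2V_s/2G$ of a solid with shear stress $\sig_s$ and modulus $G$ gives~\cite{mura,richard}
\begin{equation}
  \label{eq:old}
  a_W=\frac{(\sig_s/\sig_l)^2}{G\Delta P},\qquad a_N=\frac32a_W .
\end{equation}
These are the relations that we are going to replace.

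\subsection{Model}

We impose the planar flow $\vec v_\infty=\vec E\cdot\vec r+\omega\,\vec e_z\times\vec r$. Far from the droplet, a liquid with viscosity $\eta$ carries the stress
\begin{equation}
  \bSig=2\eta\vec E=\sig_l(\vec e_x\vec e_y+\vec e_y\vec e_x).
\end{equation}
Simple shear has $\sig_l=\eta\dot\gamma$ and $\omega=-\dot\gamma/2$, and planar extension has $\omega=0$. We expand in $\sig_l$ and keep $\omega$ to all orders.

The flow-induced stress $\bsig$ obeys the force balance
\begin{equation}
  \label{eq:balance}
  \nabla\cdot\bsig=\rho\zeta(\vec v-\vec v_\infty)
\end{equation}
in both phases, with number density $\rho$ and velocity $\vec v$. For a liquid that conserves momentum, $\zeta=0$. In the Brownian dynamics of Ref.~\cite{richard}, each particle has a friction coefficient $\zeta=k_BT/D_0$ with respect to a solvent whose flow $\vec v_\infty$ is prescribed. For a Newtonian liquid, Eq.~\eqref{eq:balance} is then the Brinkman equation~\cite{brinkman}. It introduces a screening length $\ell$ and, for a droplet of radius $R$, a dimensionless size $\alpha$,
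\begin{equation}
  \ell=\sqrt{\eta/(\rho_l\zeta)},\qquad \alpha=R/\ell .
\end{equation}
The solid is linearly elastic, and the liquid does not slip along it.

The interface advances relative to the lattice with normal velocity
\begin{equation}
  \label{eq:growth}
  u=LX+\text{thermal noise},
\end{equation}
where $L$ is the kinetic coefficient and the noise is white with strength $2L$. To find the driving force $X$, we split the traction of the liquid into its normal part $\sig_{nn}$ and its tangential part $\vec t$. According to Gibbs~\cite{sekerka}, a stressed solid with free energy $f_s$ per particle is in equilibrium with a liquid at pressure $P_n=P_l-\sig_{nn}$ if $f_s+P_n/\rho_s=\mu_l(P_n)$. To second order in the nonhydrostatic stress $\tilde\bsig=\bsig-\sig_{nn}\vec 1$, the left-hand side equals $\mu_s(P_n)+\tilde\bsig:\mathsf S:\tilde\bsig/(2\rho_s)$, where $\mathsf S$ is the elastic compliance. We expand both chemical potentials about $P_l$ and add the capillary term with total curvature $H$. This gives
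\begin{gather}
  \label{eq:X}
  X=X_0+Y,\qquad X_0=\Delta P-\Gamma H,\qquad Y=-\epsilon\,\sig_{nn}-Q,\\
  \label{eq:Q}
  Q=\frac12\tilde\bsig:\mathsf S:\tilde\bsig+\frac12\left(\frac1{K_l}-\frac1{K_s}\right)\sig_{nn}^2+\chi|\vec t|^2 ,
\end{gather}
with relative density jump $\epsilon=\rho_s/\rho_l-1$ and bulk moduli $K_l$ and $K_s$.

The last term of Eq.~\eqref{eq:Q} allows for a failure of local equilibrium~\cite{butler}. Next to a solid, the liquid is driven only by $\vec t$, and rotational symmetry about the normal leaves $|\vec t|^2$ as the only scalar up to second order. Local equilibrium corresponds to $\chi=0$. In general, $\chi$ is a property of the \emph{planar} interface: with $\vec t$ as the only applied stress, this interface is stationary at
\begin{equation}
  \label{eq:planar}
  \Delta P=\left(\frac1{2G}+\chi\right)|\vec t|^2 .
\end{equation}

We make three assumptions. First, as in CNT, the system is isothermal and the interface is sharp and isotropic. Second, the solid is stiff and the density jump is small, $\Delta P/G\ll1$ and $|\epsilon|\ll1$. For hard spheres these numbers are about $0.01$ and $0.1$. The traction can then be calculated for a rigid body in an incompressible liquid, and we drop relative corrections of order $\epsilon$ inside $Q$. The ratio $\epsilon^2G/\Delta P$ is arbitrary. Appendix~\ref{ap:orders} gives the order of the neglected terms. Third, growth is limited by attachment. The flow that feeds a growing sphere changes $X$ by $-\epsilon^2(4\eta/R+\rho_l\zeta R)u$, and we take this to be small compared with $u/L$.

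\section{Methods}
\label{sec:meth}

\subsection{Nucleation work as a minimal action}

For large barriers, a history of the interface has weight $e^{-\mathcal A}$ with action~\cite{fw}
\begin{equation}
  \mathcal A=\int dt\oint dS\,\frac{(u-LX)^2}{4L}.
\end{equation}
Let $\Phi$ be the least action needed to grow a given shape from a vanishing droplet. The exponent $W$ of the rate is the value of $\Phi$ at the critical droplet, the saddle point of the noiseless dynamics. The functional $\Phi$ obeys the Hamilton--Jacobi equation
\begin{equation}
  L\oint dS\,\Phi_n(\Phi_n+X)+\mathcal R\Phi=0 .
\end{equation}
Here $\Phi_n$ is the functional derivative with respect to normal displacements, and $\mathcal R$ is the rate of change due to the rigid motion of the droplet.

Whenever we solve this equation, we measure lengths in units of $R_\ast$, stresses in $\Delta P$, times in $t_\ast=R_\ast/(L\Delta P)$, and energies in $4\pi R_\ast^3\Delta P=6W_0$. Surface integrals then include a factor $1/4\pi$. We set $\Phi=F+\Psi$ and use $F_n=-X_0$ and $\mathcal RF=0$ to find
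\begin{equation}
  \label{eq:HJ}
  \mathcal D\Psi=\oint dS\,X_0Y-\oint dS\,\Psi_n(\Psi_n+Y),\qquad
  \mathcal D\Psi\equiv-\oint dS\,X_0\Psi_n+\mathcal R\Psi .
\end{equation}
The operator $\mathcal D$ is the time derivative along the reversed relaxation $u=-X_0$, combined with the rigid motion. Equation~\eqref{eq:HJ} can therefore be integrated order by order along unperturbed paths, which is the standard perturbation theory for quasipotentials~\cite{bouchet}.

\subsection{Nearly spherical droplets}

Without flow, the optimal droplet is a sphere at all times. We thus write the surface as $r=x[1+a(\vec n)+O(a^2)]$, where $\vec n$ is the radial unit vector and $x=R/R_\ast$ is the radius of the sphere with the same volume. The deformation $a=\sum_{l\ge2}a_l$ is a sum of spherical harmonics; $l=1$ is a translation and leaves $\Phi$ unchanged. With $\mean{\cdots}$ the average over $\vec n$, we have
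\begin{equation}
  \label{eq:F}
  F=\frac{x^2}2-\frac{x^3}3+\frac{x^2}4\sum_l(l-1)(l+2)\mean{a_l^2},\qquad
  X_0=1-\frac1x-\sum_l\frac{(l-1)(l+2)}{2x}a_l .
\end{equation}
Since $u=\dot x(1+a)+x\dot a$, the reversed relaxation reads
\begin{equation}
  \label{eq:rev}
  \dot x=w(x)=\frac{1-x}x,\qquad \dot a_l=\lambda_la_l,\qquad
  \lambda_l=\frac{\frac12(l-1)(l+2)-1+x}{x^2}.
\end{equation}
In particular, $\lambda_2=(1+x)/x^2$.

The droplet rotates with angular velocity $\omega+O(\sig_la)$. The correction enters Eq.~\eqref{eq:HJ} beyond second order, as does Brownian rotation. Rotation therefore adds $-(\Omega/2)\partial_\varphi a$ to $\dot a$, where $\varphi$ is the azimuth and
\begin{equation}
  \Omega=2\omega t_\ast .
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Shear stress inside droplets}

We decompose the ambient stress with respect to $\vec n$ as
\begin{equation}
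  \bSig=s\,\vec n\vec n+\vec b\vec n+\vec n\vec b+\hat\bSig-\tfrac12s\,\bm\Pi ,
\end{equation}
where $s=\vec n\cdot\bSig\cdot\vec n$, $\vec b=\bSig\cdot\vec n-s\vec n$, $\bm\Pi=\vec 1-\vec n\vec n$, and $\hat\bSig$ is tangential and traceless. The angular averages are
\begin{equation}
  \label{eq:avg}
  \mean{s^2}=\tfrac4{15}\sig_l^2,\qquad\mean{|\vec b|^2}=\tfrac25\sig_l^2,\qquad\mean{\hat\bSig:\hat\bSig}=\tfrac45\sig_l^2 .
\end{equation}
The flow around a rigid sphere is a classical problem~\cite{jeffery,kim}, whose solution we give in Appendix~\ref{ap:flow}. The traction is $\sig_{nn}=A_ns$ and $\vec t=A_t\vec b$, with
\begin{equation}
  \label{eq:A}
  A_t(\alpha)=\frac52+\frac{5\alpha^2}{6(1+\alpha)},\qquad A_n(\alpha)=A_t(\alpha)+\frac{\alpha^2}6 .
\end{equation}

The solid cannot follow the straining motion of the solvent, so friction also loads its interior. With $\bxi=\vec r/R$, Eq.~\eqref{eq:balance} becomes $\nabla_\xi\cdot\bsig=-\frac12\alpha^2\bSig\cdot\bxi$. As in Kelvin's problem of a sphere under tidal load~\cite{love}, the solution is a polynomial. For an isotropic solid with Poisson ratio $\nu$,
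\begin{equation}
  \label{eq:inside}
  \bsig=A_t\bSig+\frac{\alpha^2}2\Big\{(c_0+c_1\xi^2)\bSig-c\,[(\bSig\cdot\bxi)\bxi+\bxi(\bSig\cdot\bxi)]+(\tfrac13+c)(\bxi\cdot\bSig\cdot\bxi)\vec 1\Big\},
\end{equation}
where
\begin{equation}
  c=\frac{1+3\nu}{7+5\nu},\qquad c_0=\frac56-\frac c2,\qquad c_1=\frac{3c}2-\frac56 .
\end{equation}
To verify this, note that the divergence of the braces is $(2c_1-3c+\frac23)\bSig\cdot\bxi=-\bSig\cdot\bxi$. Their traction at $\xi=1$ is $s\vec n/3$, as Eq.~\eqref{eq:A} requires. Finally, they follow through Hooke's law from a displacement proportional to $(c_0+c_1\xi^2)\bSig\cdot\bxi-(c+c_1)(\bxi\cdot\bSig\cdot\bxi)\bxi$, provided that $(7c-1)(1-2\nu)=\nu(5-19c)$. This condition fixes $c$.

The shear stress at the center of the droplet is thus
\begin{equation}
  \label{eq:center}
  \frac{\sig_s}{\sig_l}=\frac52+\frac{5\alpha^2}{6(1+\alpha)}+\frac{4(2+\nu)}{3(7+5\nu)}\,\alpha^2 .
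\end{equation}
For $\zeta=0$ we recover the known factor $5/2$ for a sphere in Stokes flow~\cite{jeffery}, so that $\sig_s=\sig_l$ fails even for macroscopic droplets. With friction, the stress grows with the radius although all material properties are constant.

Richard and Speck report ratios of about 3 to 7, with a roughly linear increase for radii from $2.5d$ to $6d$, where $d$ is the particle diameter~\cite{richard}. They attribute this increase to the growing density of the droplets. For $\nu=1/4$ and $\ell=2.3d$, Eq.~\eqref{eq:center} gives $3.4$, $4.5$, and $6.5$ at $R=2.5d$, $4d$, and $6d$. We have adjusted $\ell$ in this comparison; the value corresponds to $\eta\simeq5.5\,\zeta/d$. A single length thus accounts for both the magnitude and the size dependence.

\subsection{Shear modulus}
\label{sec:modulus}

The bulk modulus in Ref.~\cite{richard} is the shear modulus $G_{44}$ of a face-centered-cubic crystal strained along its cube axes. A cubic crystal has a second shear modulus $G'$, and a freely rotating droplet samples both. The volume-averaged stress $\bar\bsig$ follows from statics alone. Writing it as the first moment of the traction and of the friction force, we obtain
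\begin{equation}
  \bar\bsig=\left(A_t+\frac{\alpha^2}{15}+\frac{\alpha^2}{10}\right)\bSig=A_n\bSig
\end{equation}
for any elastic anisotropy and any orientation. Since the liquid imposes the stress, it is the compliance that has to be averaged, as in the Reuss average for polycrystals~\cite{reuss}. The mean shear strain is $\gamma_s=\bar\sig_{xy}/G$, with
\begin{equation}
  \label{eq:G}
  \frac1G=\frac f{G'}+\frac{1-f}{G_{44}},\qquad f=\frac1{2\sig_l^2}\sum_{i=1}^3(\vec e_i\cdot\bSig\cdot\vec e_i)^2 ,
\end{equation}
where $\vec e_i$ are the cube axes.

If $\vec e_i$ has azimuth $\varphi_i$ and $z$ component $h_i$, then $\vec e_i\cdot\bSig\cdot\vec e_i=\sig_l(1-h_i^2)\sin2\varphi_i$. Averaging over the rotation about $\vec e_z$ and using $\sum_ih_i^2=1$ gives
\begin{equation}
  \bar f=\frac14\Big(1+\sum_ih_i^4\Big),\qquad \frac13\le\bar f\le\frac12 .
\end{equation}
The two limits are reached for $[111]$ and $[001]$ along the vorticity, respectively. For an anisotropy ratio $z=G_{44}/G'>1$, every ensemble of droplets with uniformly distributed rotation angle therefore has
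\begin{equation}
  \label{eq:Gbound}
  \frac2{1+z}\le\frac G{G_{44}}\le\frac3{2+z}.
\end{equation}

For hard spheres at melting, the rounded elastic constants in the cubic frame are $C_{11}\simeq72$, $C_{12}\simeq20$, and $C_{44}\simeq45$ at pressure $P\simeq11.6$, in units of $k_BT/d^3$~\cite{pronk,mabillard}. With $G_{44}=C_{44}-P$ and $G'=(C_{11}-C_{12})/2-P$ we have $z\simeq2.3$. Equation~\eqref{eq:Gbound} then predicts a reduction by 30 to 39\%, without an adjustable parameter. The reduction measured in droplet cores is 30 to 40\%~\cite{richard}. These droplets are somewhat denser than the crystal at melting, but the estimate is not very sensitive to $z$: for $z=2$ it is 25 to 33\%. Most of the apparent softening is thus accounted for without a finite-size effect.

\subsection{Elastic work}

Material is added at the surface, so growth is opposed by the value of $Q$ there. We return to the isotropic solid and set $\beta=c\alpha^2/2$. At $\xi=1$, Eq.~\eqref{eq:inside} gives
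\begin{equation}
  \tilde\bsig=A_t(\vec b\vec n+\vec n\vec b)+(A_t+\beta)\hat\bSig-\tfrac12(3A_t-\beta)s\,\bm\Pi .
\end{equation}
The elastic energy density is $[\tilde\bsig:\tilde\bsig-\frac\nu{1+\nu}(\operatorname{tr}\tilde\bsig)^2]/4G$. Using Eq.~\eqref{eq:avg}, we find $\mean Q=q(\alpha)\sig_l^2$ with
\begin{equation}
  \label{eq:q}
  q(\alpha)=\frac{A_t^2+(A_t+\beta)^2}{5G}+\frac{1-\nu}{1+\nu}\,\frac{(3A_t-\beta)^2}{30G}
  +\frac{2A_n^2}{15}\left(\frac1{K_l}-\frac1{K_s}\right)+\frac25\chi A_t^2 .
\end{equation}
Without friction, the relation $1/K_s=3(1-2\nu)/[2G(1+\nu)]$ reduces this to
\begin{equation}
  \label{eq:q0}
  q(0)=\frac{25}{8G}+\frac5{6K_l}+\frac52\chi .
\end{equation}

\subsection{Work of the normal stress}

The term $-\epsilon\sig_{nn}$ in Eq.~\eqref{eq:X} is of first order in the stress. For $\epsilon>0$ it promotes freezing along the compressional axis and melting along the extensional axis. It averages to zero on a sphere, so we need its work to first order in the deformation.

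On a rigid no-slip surface the viscous normal stress vanishes, and $\sig_{nn}=-p$, where $p$ is the flow-induced pressure. For a droplet of any shape, no net flux passes through an enclosing sphere, so that $\mean{\vec r\cdot\vec v}=0$. We multiply the Brinkman equation by $\vec r$, use $\vec r\cdot\nabla^2\vec v=\nabla^2(\vec r\cdot\vec v)$, and average. This gives $\partial_r\mean p=0$, which means that $p$ has no isotropic component. To first order in $a$, the angular average of $p$ on the deformed surface therefore comes only from evaluating the unperturbed field $p^{(0)}\propto r^{-3}$ at the displaced position. It equals $-3\mean{ap^{(0)}}$, and hence
\begin{equation}
  \mean{(1+3a)\sig_{nn}}=O(a^2).
\end{equation}

A change of the droplet sweeps the volume $r^2\delta r=x^2(1+3a)\delta x+x^3\delta a$ per solid angle. In reduced units, the work of the normal stress is thus
\begin{equation}
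  \label{eq:form}
  -\frac{\epsilon}{\Delta P}\mean{\sig_{nn}r^2\delta r}=x^3\mean{y\,\delta a},\qquad
  y=-\frac{\epsilon}{\Delta P}A_n(\alpha_\ast x)\,s ,
\end{equation}
with $\alpha_\ast=R_\ast/\ell$ and up to terms $a\,\delta a$ and $a^2\delta x$. The flow does work when the shape changes, but not when the droplet grows at fixed shape. Since the prefactor depends on $x$, this work is not the differential of any function of size and shape. It cannot be absorbed into a free energy.

\subsection{Nucleation work and critical size}

We now solve Eq.~\eqref{eq:HJ}. The relevant deformations are of first order in $\sig_l$, so up to second order
\begin{equation}
  \Psi=\mean{\psi(x,\vec n)\,a}+\Psi_2(x),
\end{equation}
with $\psi=O(\sig_l)$ and $\Psi_2=O(\sig_l^2)$. Both vanish at $x=0$. There is no first-order term independent of $a$, because $\mean y=0$.

At first order, the right-hand side of Eq.~\eqref{eq:HJ} is minus the rate of the work~\eqref{eq:form} along the path~\eqref{eq:rev}, that is, $-\lambda_2x^3\mean{ya}$. Only $l=2$ is forced. For the other harmonics the homogeneous solutions diverge as $x\to0$, so these components of $\psi$ vanish. We are left with
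\begin{equation}
  \label{eq:psi}
  w\,\psi'+\lambda_2\psi+\frac\Omega2\partial_\varphi\psi=-\lambda_2x^3y ,
\end{equation}
where the prime denotes $\partial_x$.

At second order we need Eq.~\eqref{eq:HJ} only on spheres. There $X_0=-w$, and $\Psi_n=\psi/x^3$ to first order, which gives
\begin{equation}
  \label{eq:second}
  w\,\Psi_2'=w\,x^2\frac{\mean Q}{\Delta P}-\frac{\mean{\psi(\psi+x^3y)}}{x^4}.
\end{equation}
We multiply Eq.~\eqref{eq:psi} by $\psi$ and average. The rotation drops out, and $\lambda_2\mean{\psi(\psi+x^3y)}=-w\mean{\psi^2}'/2$. The factor $w$, which vanishes at the critical size, then cancels from Eq.~\eqref{eq:second}:
\begin{equation}
  \label{eq:Psi2}
  \Psi_2'=x^2\frac{\mean Q}{\Delta P}+\frac{\mean{\psi^2}'}{2x^2(1+x)} .
\end{equation}

The critical droplet is the stationary point of $F+\Psi$. Varying $x^2\mean{a^2}+\mean{\psi a}$ gives its shape $a_c$. Varying $x$ and using Eq.~\eqref{eq:Psi2} then gives its radius $x_c$:
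\begin{equation}
  \label{eq:crit}
  a_c=-\frac\psi2,\qquad x_c=1+\frac{\mean Q}{\Delta P}+\frac{\mean{\psi^2}}2 ,
\end{equation}
with the right-hand sides evaluated at $x=1$. As a check, Eq.~\eqref{eq:psi} implies $y-2a_c-(\Omega/2)\partial_\varphi a_c=0$, which is the condition for a steady shape under the noiseless dynamics.

The stationary value is $\frac16+\Psi_2(1)-\frac14\mean{\psi^2}_{x=1}$. We integrate Eq.~\eqref{eq:Psi2} by parts. The boundary term at $x=0$ vanishes because $\psi=O(x^3)$, and the one at $x=1$ cancels $-\frac14\mean{\psi^2}$. The result is
\begin{equation}
  \label{eq:W}
  \frac{W-W_0}{6W_0}=\int_0^1dx\,x^2\frac{\mean Q}{\Delta P}+\frac12\int_0^1dx\,\frac{2+3x}{x^3(1+x)^2}\mean{\psi^2}.
\end{equation}

To remove the angular dependence, we write $s=\operatorname{Re}\hat s$ with $\hat s=-i\sig_l\sin^2\theta\,e^{2i\varphi}$, and $\psi=(\epsilon/\Delta P)\operatorname{Re}[g(x)\hat s]$. Equation~\eqref{eq:psi} becomes
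\begin{equation}
  \label{eq:g}
  x(1-x)g'+(1+x+i\Omega x^2)g=(1+x)x^3A_n(\alpha_\ast x),\qquad g(0)=0,
\end{equation}
which is solved by a quadrature in Appendix~\ref{ap:J}. With Eq.~\eqref{eq:avg}, we arrive at our central result,
\begin{equation}
  \label{eq:main}
  \boxed{\;a_W=\frac6{\Delta P}\int_0^1dx\,x^2q(\alpha_\ast x)+\frac{\epsilon^2}{\Delta P^2}J(\alpha_\ast,\Omega),\qquad
  J=\frac45\int_0^1dx\,\frac{(2+3x)|g|^2}{x^3(1+x)^2}>0 .\;}
\end{equation}
The first term generalizes the elastic work. The second, which we call the shape term, raises the barrier for every vorticity, every screening length, and either sign of the density jump.

For the critical size, Eq.~\eqref{eq:crit} and $g(1)=2A_n(\alpha_\ast)/(2+i\Omega)$ give
\begin{equation}
  \label{eq:aN}
  a_N=\frac{3q(\alpha_\ast)}{\Delta P}+\frac{8A_n(\alpha_\ast)^2}{5(4+\Omega^2)}\,\frac{\epsilon^2}{\Delta P^2}.
\end{equation}

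\subsection{Extensional flow and simple shear}

Without friction and rotation, $J$ can be evaluated exactly (Appendix~\ref{ap:J}). We find $J(0,0)=\frac{15}8(4\pi^2-39)\simeq0.897$, and thus
\begin{equation}
  \label{eq:stokes}
  a_W=\frac1{\Delta P}\left(\frac{25}{4G}+\frac5{3K_l}+5\chi\right)+\frac{15}8(4\pi^2-39)\frac{\epsilon^2}{\Delta P^2}.
\end{equation}
This expression holds in planar extension, and in simple shear for $\dot\gamma t_\ast\ll1$. It does not depend on the kinetic coefficient.

The shape term adds a work proportional to $\epsilon^2\sig_l^2R_\ast^4/\Gamma$, which grows faster than the droplet volume. The leading behavior near coexistence is therefore $a_W\propto\Delta P^{-2}$, in contrast to Eq.~\eqref{eq:old}, and it involves neither the elastic constants nor $\chi$. Static arguments do not give its coefficient. Counting the extra area of the deformed critical droplet, $\mean{a_c^2}=\mean{y^2}/4$, would give $J=5/2$. Treating the normal stress as a conservative force would give $J=-5/2$.

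In simple shear $|\Omega|=\dot\gamma t_\ast$, and rotation carries each surface element alternately through regions of melting and freezing. In Appendix~\ref{ap:J} we show that for $|\Omega|\ge2$,
\begin{equation}
  \label{eq:bound}
  J\le\frac85A_n(\alpha_\ast)^2\,\frac{7+2\ln(|\Omega|/2)}{\Omega^2}.
\end{equation}
Since $\sig_l/(|\Omega|\Delta P)=\eta L/R_\ast$, the shape term adds at most
\begin{equation}
  \frac{32\pi}{15}A_n(\alpha_\ast)^2\epsilon^2\,\Gamma(\eta L)^2\left[7+2\ln(\dot\gamma t_\ast/2)\right]
\end{equation}
to the barrier, where $\eta L$ is a microscopic length. This bound grows only logarithmically with the strain rate, while the local term grows quadratically. At large $\dot\gamma t_\ast$ the barrier is thus given by the first term of Eq.~\eqref{eq:main}. For $\zeta=\chi=1/K_l=0$ it reduces to Eq.~\eqref{eq:old} with $\sig_s=\frac52\sig_l$. We have thereby derived the elastic work postulated in Refs.~\cite{mura,richard}, together with conditions under which it is sufficient.

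For a cubic crystal with $\zeta=0$, the stress is still uniform and equal to $\frac52\bSig$. Equation~\eqref{eq:q0} then holds with $G$ from Eq.~\eqref{eq:G}, evaluated for the current orientation along the path. Fast rotation replaces $f$ by $\bar f$, so the modulus in Eq.~\eqref{eq:Gbound} is also the one that enters the barrier.

\section{Discussions}

We can estimate $a_W$ for the state point studied in most detail in Ref.~\cite{richard}, at packing fraction $0.542$. In hard-sphere units, $\Delta P\simeq0.60$ and $\rho_s\simeq1.11$, so that $\epsilon\simeq0.07$. The bulk shear modulus at this density is $66$, and Eq.~\eqref{eq:Gbound} gives $G\simeq43$. The Carnahan--Starling equation of state gives $K_l\simeq89$. With $\chi=0$, Eq.~\eqref{eq:stokes} yields $a_W\simeq0.29$, and friction with $\alpha_\ast\simeq1$ adds roughly a quarter. This is about 25 times the estimate $1/(99\times0.75)$ obtained from bulk values and $\sig_s=\sig_l$.

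The measured enhancement is about two orders of magnitude, so local equilibrium leaves a factor of roughly four unexplained. The remainder may stem from erosion, $\chi>0$, as suggested by Refs.~\cite{butler,ramsay}. It may also stem from the finite width of the interface, since these nuclei contain fewer than a hundred particles. We have not calculated $\chi$, and the sharp-interface model does not describe the additional surface work reported for small droplets~\cite{richard}.

The shape term contributes only a few percent at this state point. For $\zeta=\chi=1/K_l=0$ and without rotation, it exceeds the elastic work when $\Delta P<0.14\,\epsilon^2G$. For hard spheres this requires critical radii of a few tens of diameters, far beyond spontaneous nucleation. The term matters more for stiff crystals with a large density jump.

Equations~\eqref{eq:main} and~\eqref{eq:aN} also show that the relation $a_N=\frac32a_W$ does not hold in general. For the local term, the ratio $2a_N/3a_W$ equals $q(\alpha_\ast)$ divided by the volume average of $q$. It exceeds one whenever $q$ is positive and grows with size. For the shape term in Eq.~\eqref{eq:stokes}, the ratio is $8/[9(4\pi^2-39)]\simeq1.86$. Richard and Speck measured a ratio of about two and ascribed it to the cluster criterion. Our results show that part of such a deviation can be physical.

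Several predictions can be tested directly. With a momentum-conserving thermostat, $\sig_s/\sig_l$ should approach $5/2$ for large droplets. In Brownian dynamics, data for all densities should follow Eq.~\eqref{eq:center}, with $\ell$ fixed by the measured viscosity. Finally, a simulation of planar coexistence determines $\chi$ through Eq.~\eqref{eq:planar}, after which Eqs.~\eqref{eq:main} and~\eqref{eq:aN} have no free parameter.

\section{Conclusions}

We have derived the barrier for crystal nucleation in a linear flow from the stochastic dynamics of a sharp interface, to second order in the stress. The two quantities that previously had to be measured on sheared nuclei now follow from mechanics. The elevated stress results from the disturbance of the flow and from solvent friction, and the reduced modulus from the rotation of an anisotropic lattice under an imposed stress.

The barrier itself is not a reversible work. The density jump couples the hydrodynamic pressure to the shape of the nucleus through a nonconservative force, which always raises the barrier. Rotation suppresses this contribution, and this is why a spherical nucleus with a local elastic work can describe simple shear. A quantitative theory for very small nuclei will in addition require the coefficient $\chi$ and the corrections due to a diffuse interface.

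\appendix

\section{Flow around a spherical droplet}
\label{ap:flow}

A torque-free sphere rotates with the ambient flow. The disturbance $\vec v'=\vec v-\vec v_\infty$ obeys $\eta(\nabla^2-\ell^{-2})\vec v'=\nabla p$ and $\nabla\cdot\vec v'=0$, with $\vec v'=-\vec E\cdot\vec r$ at $r=R$. The surface divergence of $\vec b$ on the unit sphere is $-3s$, so an incompressible field with the required symmetry has the form
\begin{equation}
  \vec v'=\frac R{2\eta}\left[U(\xi)\,s\,\vec n+\frac{2U+\xi U'}3\,\vec b\right].
\end{equation}
There are two decaying solutions. One is a potential flow, which carries the pressure. The other has no pressure, and $\xi U$ is a modified spherical Bessel function of order two. Together they give
\begin{equation}
  U=\frac{B_1+B_2e^{-\alpha(\xi-1)}(\alpha^2\xi^2+3\alpha\xi+3)}{\xi^4},\qquad p=\frac{B_1\alpha^2s}{6\xi^3}.
\end{equation}
The no-slip condition reads $U(1)=U'(1)=-1$, from which
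\begin{equation}
  B_2=\frac5{\alpha^2(1+\alpha)},\qquad B_1=-1-(\alpha^2+3\alpha+3)B_2,\qquad U''(1)=15+\frac{5\alpha^2}{1+\alpha}.
\end{equation}
On the surface $\sig_{nn}=-p$. The tangential traction is $\eta$ times the radial derivative of the tangential velocity in the rotating frame, $\vec t=U''(1)\vec b/6$. This yields Eq.~\eqref{eq:A}.

\section{Evaluation of the shape term}
\label{ap:J}

We multiply Eq.~\eqref{eq:g} by $g^\ast/[x^3(1+x)]$ and take the real part,
\begin{equation}
  A_n\operatorname{Re}g=\frac{|g|^2}{x^3}+\frac{1-x}{2x^2(1+x)}(|g|^2)'.
\end{equation}
An integration by parts, which has no boundary terms, reproduces the integrand in Eq.~\eqref{eq:main}. Hence $J=\frac45\int_0^1dx\,A_n\operatorname{Re}g$.

For $\alpha_\ast=\Omega=0$, we insert $g=\frac52\sum_jg_jx^j$ into Eq.~\eqref{eq:g} and obtain $(j+1)g_j-(j-2)g_{j-1}=\delta_{j3}+\delta_{j4}$. The nonzero coefficients are $g_3=1/4$ and $g_j=18/[(j-1)j(j+1)]$ for $j\ge4$. The partial fractions
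\begin{equation}
  \frac1{(j-1)j(j+1)^2}=\frac1{4(j-1)}-\frac1j+\frac3{4(j+1)}+\frac1{2(j+1)^2}
\end{equation}
sum over $j\ge4$ to $\pi^2/12-235/288$. Therefore
\begin{equation}
  J(0,0)=5\sum_j\frac{g_j}{j+1}=5\left[\frac1{16}+18\left(\frac{\pi^2}{12}-\frac{235}{288}\right)\right]=\frac{15}8(4\pi^2-39).
\end{equation}

In the general case, we use the time $t=-x-\ln(1-x)$ along the unperturbed path and the function $M=x/(1-x)^2$, which obeys $dM/dt=\lambda_2M$. The solution of Eq.~\eqref{eq:g} is
\begin{equation}
  g(t)=\frac1{M(t)}\int_0^tdt'\,\big[M\lambda_2x^3A_n\big](t')\,e^{-i\Omega(t-t')}.
\end{equation}
Since $x^3A_n$ increases with $t$, we have $|g|\le x^3A_n(\alpha_\ast)$. The bracket equals $Mx(1+x)A_n$ and increases from zero, so integrating by parts also gives $|g|\le2x(1+x)A_n(\alpha_\ast)/|\Omega|$. It follows that
\begin{equation}
  J\le\frac45A_n(\alpha_\ast)^2\int_0^1dx\left(3+\frac2x\right)\min\left\{x^4,\frac4{\Omega^2}\right\}.
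\end{equation}
The first part of the integral is at most $12/\Omega^2$. For $|\Omega|\ge2$, splitting the second part at $x^2=2/|\Omega|$ gives $[2+4\ln(|\Omega|/2)]/\Omega^2$. This proves Eq.~\eqref{eq:bound}.

\section{Order of the neglected terms}
\label{ap:orders}

We have left out the elastic displacement of the interface, the strain dependence of $\Gamma$ and $L$, and the effects of compressibility and normal-stress differences on the flow. Let $G$ stand for a typical modulus that controls these effects. They change $Y$ by terms of order $\Delta P\sig_l/G$ at first order in the stress, and by $\epsilon\sig_l^2/G$ or $\Delta P\sig_l^2/G^2$ at second order.

According to Eq.~\eqref{eq:W}, a first-order change $\delta Y$ shifts $W$ by an amount of order $R_\ast^3\,\delta Y(\epsilon\sig_l+\delta Y)/\Delta P$, and a second-order change shifts it by $R_\ast^3\,\delta Y$. A relative modulation of $L$ of order $\sig_l/G$ multiplies $\Psi_n+Y$ in Eq.~\eqref{eq:HJ} and contributes $R_\ast^3\epsilon\sig_l^2/G$. All these terms are smaller than the elastic work $R_\ast^3\sig_l^2/G$ by a factor $\epsilon$ or $\Delta P/G$. This includes the area correction of Ref.~\cite{mura}. None of them changes the coefficient of $\Delta P^{-2}$ in Eq.~\eqref{eq:stokes}.

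\end{document}
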